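\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Po}{\mathcal P}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mycoro}[mytheo]{Corollary}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{An improved spectral large sieve inequality for symmetric-squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We improve Young's large sieve inequality for symmetric-squares of Maass cusp forms whenever the sum is longer than the spectral parameter $T$. For spectral windows of length at least $T^{5/7}$, our bound for the full spectrum is sharp for sums of every length.
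\end{abstract}
\maketitle

\section{Introduction}
\subsection{Notation and motivation}
Let $u_j$ be the Hecke--Maass cusp forms for $\Gamma=SL_2(\mz)$, with spectral parameters $t_j>0$, Hecke eigenvalues $\lambda_j(n)$, and weights $w_j=\mathrm{Res}_{s=1}L(s,u_j\otimes u_j)$. For $1\le\Delta\le T$ and $N\geq 1$, put
\begin{equation}\label{eq:M0}
\M_0(\Delta,T,N)=\max_{|{\bf a}|=1}\sum_{T\le t_j\le T+\Delta}w_j^{-1}\Big|\sum_{N\le n\le 2N}a_n\lambda_j(n^2)\Big|^2,
\end{equation}
where $|{\bf a}|$ is the $\ell^2$-norm. Its counterpart for the continuous spectrum is
\[
\M_\infty(\Delta,T,N)=\max_{|{\bf a}|=1}\int_T^{T+\Delta}\Big|\sum_{N\le n\le 2N}a_n\tau_{it}(n^2)\Big|^2\frac{dt}{|\zeta(1+2it)|^2},
\]
with $\tau_{it}(n)=\sum_{ab=n}(a/b)^{it}$, and we set $\M=\M_0+\M_\infty$. Let $\M_0^{(2)}$ be defined as in \eqref{eq:M0} with $\lambda_j(n^2)$ replaced by $\lambda_{\sym^2u_j}(n)=\sum_{d^2m=n}\lambda_j(m^2)$.

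Young \cite[Theorem 1.2]{Y} proved that
\begin{equation}\label{eq:Young}
\M(\Delta,T,N)\ll(NT)^\eps
\begin{cases}
\Delta T+T^{1/2}N,& N\le T,\\
\Delta N+N^{3/2},& T\le N\le T^2,\\
N^2/T,& T^2\le N.
\end{cases}
\end{equation}
For very long sums, better bounds come from duality and Rankin--Selberg theory. As recorded in \cite{Y}, the method of Duke and Kowalski \cite{DK} gives
\begin{equation}\label{eq:DK}
\M_0(\Delta,T,N)\ll(NT)^\eps(N+\Delta^{3/2}T^{5/2}N^{1/2}).
\end{equation}
Jung and Lee \cite{JL} proved the following bound, which is also implicit in work of Thorner and Zaman \cite{TZ}:
\begin{equation}\label{eq:JL}
\M_0^{(2)}(\Delta,T,N)\ll(NT)^\eps(N+\Delta^2T^4).
\end{equation}
To our knowledge these three estimates are the best available.

The most one could hope for is the \emph{optimistic bound} $\M_0\ll(\Delta T+N)^{1+\eps}$. The Eisenstein series behave differently. Cauchy's inequality gives
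\begin{equation}\label{eq:Eis}
\M_\infty(\Delta,T,N)\ll\Delta N(NT)^\eps,
\end{equation}
and this is sharp when $\Delta$ exceeds a fixed power of $NT$, by \cite[Theorem 1.5]{Y}. The natural target for $\M$ is therefore $\Delta(T+N)$. When $\Delta\geq T^{1/2}$, the bounds \eqref{eq:Young} and \eqref{eq:DK} reach it for $N\le\Delta^2$ and for $N\ge\Delta T^5$, respectively.

\subsection{Statements of results}
\begin{mytheo}\label{thm:main}
For $1\le\Delta\le T$ and $N\ge1$ we have both
\begin{equation}\label{eq:main1}
\M_0(\Delta,T,N)\ll(NT)^\eps\big(\Delta T+T^{1/2}N+T^{2/7}N^{8/7}\big)
\end{equation}
and
\begin{equation}\label{eq:main2}
\M_0(\Delta,T,N)\ll(NT)^\eps\big(N+\Delta^{9/16}T^{29/16}N^{1/2}\big).
\end{equation}
The same bounds hold for $\M(\Delta,T,N)$ once $\Delta N$ is added inside the parentheses.
\end{mytheo}

For $N\le T$, the bound \eqref{eq:main1} is Young's. For $N\ge T^{1+\delta}$ with $\delta>0$ fixed, it saves a power over \eqref{eq:Young}, and it shows that the term $\Delta N$ is not needed for cusp forms. The bound \eqref{eq:main2} sharpens \eqref{eq:DK}, and gives the optimistic bound for $N\ge\Delta^{9/8}T^{29/8}$. For example,
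\[
\M_0(T,T,N)\ll(NT)^\eps
\begin{cases}
T^2,&N\le T^{3/2},\\
T^{2/7}N^{8/7},&T^{3/2}\le N\le T^{13/4},\\
T^{19/8}N^{1/2},&T^{13/4}\le N\le T^{19/4},\\
N,&T^{19/4}\le N.
\end{cases}
\]
Here the earlier results give the optimistic bound for $N\le T$ and for $N\ge T^8$ (or $N\geq T^6$ in the case of $\M_0^{(2)}$).

\begin{mycoro}\label{coro:sharp}
We have $\M(\Delta,T,N)\ll(NT)^\eps(\Delta(T+N)+\Delta^{1/8}T^{5/8}N)$. In particular, if $T^{5/7}\le\Delta\le T$, then for all $N\ge1$,
\begin{equation}\label{eq:sharp}
\M(\Delta,T,N)\ll\Delta(T+N)(NT)^\eps .
\end{equation}
\end{mycoro}

Neither term in \eqref{eq:sharp} can be lowered. The term $\Delta N$ is Young's lower bound, and for $N\le T$ the term $\Delta T$ is attained by a vector supported on one prime, by the Kuznetsov formula and Weil's bound. This settles the size of the norm in \eqref{eq:Young} for $\Delta\ge T^{5/7}$.

We also improve \eqref{eq:JL} and \cite[Corollary 1.4]{Y}.

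\begin{mycoro}\label{coro:sym2}
The bound \eqref{eq:main2} holds for $\M_0^{(2)}$. So does \eqref{eq:main1}, with $\Delta T$ replaced by $\Delta TN^{1/2}$.
\end{mycoro}

\subsection{Sketch of proof of Theorem \ref{thm:main}}
This subsection is heuristic, and we take $\Delta=T$ in it. Young expands $S(m^2,n^2;c)e(-2mn/c)$ in Dirichlet characters $\chi(mn)$ and applies the $GL_1$ large sieve to the moduli $c\le N^2/T^2$. The primitive characters contribute $N^2/T$, and the trivial character contributes $TN$.

We first regard the $u_j$ as forms on a subgroup of small index in $\Gamma_0(q^2)$, where $q\asymp Q$. The diagonal term grows to $Q^2T^2$, and now $q^2\mid c$. A Kloosterman sum modulo $q^2$ can be evaluated explicitly, and we choose the subgroup so that its phase cancels the $q$-part of $e(-2mn/c)$. Thus only characters of conductor $f\le N^2/(QT)^2$ occur, and the off-diagonal term becomes roughly
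\begin{equation}\label{eq:sketch}
\frac{Q^2T^2}{N}\sum_{f\le N^2/(QT)^2}\frac1{\sqrt f}\ \sumstar_{\chi\bmod f}\epsilon(\chi)\overline\chi(q^2)\sum_{m,n}a_m\overline{a_n}\chi(mn),\qquad|\epsilon(\chi)|=1.
\end{equation}
The large sieve bounds this by $N^2/(QT)$. Since $q$ enters only through $\overline\chi(q^2)$, an average over $q$ saves a further $Q^{1/2}$. Balancing $Q^2T^2$ with $N^2/(Q^{3/2}T)$ gives $T^{2/7}N^{8/7}$.

The trivial character now contributes $QTN$, which is too large. We cancel it exactly by subtracting an incomplete Eisenstein series from the underlying Poincar\'e series. Cancellation between Eisenstein series and Kloosterman sums was discovered by Luo \cite{Luo} (see also \cite{QQ}), and Young \cite[\S1.5]{Y} suggested seeking it in this problem. Our test vectors are modeled on the analytic newvectors of Jana and Nelson \cite{JN}.

For \eqref{eq:main2}, we complete the dual sum to a Rankin--Selberg sum as in \cite{TZ}. We then use the functional equation to return to a shorter sum of the same type, as in \cite{HB,Y3}, and bound that sum by \eqref{eq:main1}. There is an extra gain because, apart from a few exceptional forms, a Rankin--Selberg sum of length $Z$ contains about $(Z/N)^{1/2}$ copies of the sum of length $N$.

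\subsection{Remarks on possible improvements}
We have not been able to prove or disprove the optimistic bound for $\M_0$ in the range $\Delta T^{1/2}<N<\Delta^{9/8}T^{29/8}$. It would imply \eqref{eq:sharp} for all $\Delta$. The loss in our argument is that it ignores the oscillation of $\epsilon(\chi)$ in \eqref{eq:sketch}.

\section{Preliminaries}
We assume throughout that $T$ is large; for bounded $T$ the results follow from Rankin--Selberg theory. The value of $\eps$ may change from line to line, $A$ is arbitrarily large, and \emph{negligible} means $O(T^{-A})$. We write $x\sim X$ for $X\le x<2X$, and $\widehat\psi(u)=\int\psi(z)e(-uz)dz$. A star on a sum over characters restricts it to primitive characters.

\subsection{Automorphic forms on $SL_2(\mr)$}
In $G=SL_2(\mr)$ put
\[
\mathsf n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\overline{\mathsf n}(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad
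\mathsf a(r)=\begin{pmatrix}r&0\\0&1/r\end{pmatrix},\quad
\mathsf w(y)=\begin{pmatrix}0&-1/y\\y&0\end{pmatrix},
\]
and let $\Gamma_\infty=\mathsf n(\mz)$, which does not contain $-1$. The bottom row $v(g)$ identifies $\mathsf n(\mr)\backslash G$ with $\mr^2\setminus\{0\}$. We use the Haar measure $dx\,dv$, which equals $r^{-3}dx\,dr\,dz$ on the elements $\mathsf n(x)\mathsf a(r)\overline{\mathsf n}(z)$ with $r>0$.

Let $V_j\subset L^2(\Gamma\backslash G)$ be the representation generated by $u_j$. For smooth $\mathsf f\in V_j$, let $W^\pm_{\mathsf f}(g)=\int_0^1\mathsf f(\mathsf n(x)g)e(\mp x)dx$. The following is standard; see for instance \cite{BH}.

\begin{myprop}[Kirillov model]\label{prop:Kirillov}
The $n^2$-th Fourier coefficient of $\mathsf f$ is $n^{-1}\lambda_j(n^2)W_{\mathsf f}^+(\mathsf a(n)g)$. For an absolute constant $c_0>0$,
\[
\|\mathsf f\|^2=c_0w_j\sum_\pm\int_0^\infty|W^\pm_{\mathsf f}(\mathsf a(r))|^2\frac{dr}r .
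\]
Every pair of functions in $C_c^\infty(0,\infty)$ occurs as $W^\pm_{\mathsf f}(\mathsf a(r))$. The infinitesimal generator of right translation by $\overline{\mathsf n}(z)$ acts on these functions by
\begin{equation}\label{eq:generator}
\pm\frac{i}{8\pi r^2}\big(4t_j^2+(r\partial_r-1)^2\big).
\end{equation}
\end{myprop}

Formula \eqref{eq:generator} is the Casimir relation, since the generators of $\mathsf n$ and $\mathsf a$ act by $\pm2\pi ir^2$ and $r\partial_r$.

Next let $\Omega$ be a finite set on which $\Gamma$ acts transitively on the right, through $SL_2(\mz/q^2\mz)$. Let $\mathcal H$ be the space of functions on $G\times\Omega$ such that $\Po(\gamma g,\omega)=\Po(g,\omega\gamma)$ for $\gamma\in\Gamma$, with $\|\Po\|^2=\int_{\Gamma\backslash G}\sum_\omega|\Po(g,\omega)|^2dg$. This is $L^2(\Gamma'\backslash G)$ for a congruence subgroup $\Gamma'$, written so that all cusps are treated at once. The constant term of $\Po$ is
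\[
\Po_0(v(g),\omega)=q^{-2}\int_0^{q^2}\Po(\mathsf n(x)g,\omega)dx .
\]
Suppose $\Xi(v,\omega)$ is a Schwartz function of $v$ vanishing near $0$, and is invariant under $\omega\mapsto\omega\mathsf n(1)$. Its incomplete Eisenstein series is
\[
E_\Xi(g,\omega)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Xi(v(\gamma g),\omega\gamma^{-1}).
\]
Unfolding gives $\langle\Po,E_\Xi\rangle=\langle\Po_0,\Xi\rangle$, the latter inner product being taken in $L^2(\mr^2\times\Omega)$. In particular, $E_\Xi$ is orthogonal to cusp forms.

\begin{myprop}\label{prop:Eis}
If $\sum_\omega\int\Xi(v,\omega)dv=0$, then $\|E_\Xi\|\le2\|\Xi\|$.
\end{myprop}
\begin{proof}
Replacing $\Xi(v,\omega)$ by its average with $\Xi(-v,-\omega)$ preserves $E_\Xi$ and does not increase $\|\Xi\|$. The inner product formula for incomplete Eisenstein series \cite[\S\S3--4]{GJ2} then reads
\[
\|E_\Xi\|^2=2\|\Xi\|^2+2\langle M\Xi,\Xi\rangle+|\langle E_\Xi,1\rangle|^2/\|1\|^2.
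\]
Here $M$ is the scattering operator on the critical line, which is unitary, and the factors $2$ come from $\pm1\in\Gamma$. The last term is the entire residual contribution, because $\Gamma'$ is a congruence subgroup, and it vanishes by hypothesis.
\end{proof}

\subsection{The $GL_1$ large sieve}
Gallagher's inequality \cite{Ga} states that for $C,K\ge1$,
\begin{equation}\label{eq:Gallagher}
\sum_{f\le C}\ \sumstar_{\chi\bmod f}\int_{-K}^K\Big|\sum_{n\le N}a_n\chi(n)n^{it}\Big|^2dt\ll(C^2K+N)|{\bf a}|^2 .
\end{equation}
We need an extension of \cite[Corollary 2.4]{Y}. For ${\bf a}$ supported on $[N,2N]$, write
\[
B_{\ell,h}(\chi,t)=\sum_{\substack{\ell\mid(m^2,n^2)\\h\mid mn/\ell}}a_m\overline{a_n}\,\chi(mn/\ell)(mn)^{it},\qquad
\mathfrak m(\ell)=\sum_{\ell\mid n^2}|a_n|^2,\qquad N_\ell=\frac N{\sqrt\ell}.
\]
Note that $\sum_\ell\mathfrak m(\ell)\ll N^\eps|{\bf a}|^2$.

\begin{mylemma}\label{lemma:LS}
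For $i=1,2$, let $D_i(\chi,t)=\sum_{k\le Y_i}x_i(k)\chi(k)k^{it}$, where $Y_i\geq1$, $\sum_k|x_i(k)|^2\le1$, and the $x_i$ may depend on $h$. Then
\[
\sum_{h\le H}\mu^2(h)\sum_{f\le C}\ \sumstar_{\chi\bmod f}\int_{-K}^K|B_{\ell,h}D_1D_2|\,dt
\ll(NY_1Y_2)^\eps\,\mathfrak m(\ell)\prod_{i=1,2}(HC^2K+Y_iN_\ell)^{1/2}.
\]
The same bound, with $K=1$, holds if the integral is replaced by the value at $t=0$.
\end{mylemma}
\begin{proof}
Let $\ell'\ge\sqrt\ell$ be the least integer with $\ell\mid\ell'^2$, and let $\ell_0=\ell'^2/\ell$. Then $m=\ell'm'$, $n=\ell'n'$ and $mn/\ell=\ell_0m'n'$. Factor $h=h_0h_1h_2$ with $h_0=(h,\ell_0)$ and $h_1=(h/h_0,m')$. The remaining condition is $h_2\mid n'$. Thus $|B_{\ell,h}|$ is at most a sum, over these factorizations, of products $|A_1A_2|$. Here $A_i$ is a Dirichlet polynomial of length at most $2N_\ell/h_i$, whose coefficients have squared norm at most $\sum_n|a_{\ell'h_in}|^2$.

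Apply Cauchy's inequality and then \eqref{eq:Gallagher} to $A_1D_1$ and $A_2D_2$. For $h_i\sim H_i$ we have
\[
\sum_{h_i\sim H_i}\Big(\sum_n|a_{\ell'h_in}|^2\Big)^{1/2}\ll N^\eps(H_i\mathfrak m(\ell))^{1/2},
\]
and the bound follows. For $t=0$, use the ordinary multiplicative large sieve instead of \eqref{eq:Gallagher}.
\end{proof}

\subsection{Symmetric power lifts}\label{section:lifts}
These facts are needed only in Section \ref{section:dual}. We have $w_j=t_j^{o(1)}$ by \cite{Iw,HL}. The lifts $\sym^2u_j$ are cuspidal on $GL_3$ \cite{GJ1} and pairwise distinct \cite{Ra}. For ${\bf n}=(n_0,n_1,n_2)$, put $|{\bf n}|=n_0^3n_1^2n_2$, and let $A_j({\bf n})$ be the $(n_1,n_2)$-th Hecke eigenvalue of $\sym^2u_j$. It is real, and $A_j(1,1,n)=\lambda_{\sym^2u_j}(n)$. The Rankin--Selberg $L$-function
\[
L_{jk}(s)=L(s,\sym^2u_j\times\sym^2u_k)=\sum_{\bf n}A_j({\bf n})A_k({\bf n})|{\bf n}|^{-s}
\]
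is entire, except for a simple pole at $s=1$ when $j=k$. Both the residue and $L_{jj}(1+\eps)$ are $O(t_j^\eps)$ by \cite{Li}. Put $\gamma(s)=\pi^{s-1/2}\Gamma(\frac{1-s}2)/\Gamma(\frac s2)$ and $g_s(x)=\gamma(s+2ix)\gamma(s-2ix)$. Then
\begin{equation}\label{eq:FE}
L_{jk}(s)=\gamma(s)g_s(t_j)g_s(t_k)g_s(t_j+t_k)g_s(t_j-t_k)L_{jk}(1-s).
\end{equation}

The lift $\sym^4u_j$ is cuspidal on $GL_5$ by \cite{Kim,KS}, since at level one the lower symmetric powers have no nontrivial self-twist. Its $p$-th coefficient is $\lambda_j(p^4)$, its analytic conductor is $O(t_j^4)$, and it determines $t_j$. We use the following case of \cite[Theorem 1.1]{TZ}. If $\pi$ runs over distinct representations of the form $\sym^4u_j$ with $t_j\le2T$, and $Z\ge T^{200}$, then
\begin{equation}\label{eq:TZ}
\sum_\pi\Big|\sum_{n\le Z}a_n\lambda_\pi(n)\Big|^2\ll Z^{1+\eps}|{\bf a}|^2 .
\end{equation}

\section{Structural steps}
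\subsection{Reduction}
Sections 3--5 prove the following, from which \eqref{eq:main1} will follow for $N\le T^5$.

\begin{myprop}\label{prop:Q}
Fix $\delta>0$. If $T^{1/2}\le\Delta\le T^{1-\delta}$, $N\le T^5$ and $1\le Q\le T^2$, then
\[
\M_0(\Delta,T,N)\ll T^\eps\Big(Q^2\Delta T+\frac{N^2}{\Delta Q^{3/2}}+N\Delta^{1/2}Q^{1/4}+NQ^{1/2}\Big).
\]
\end{myprop}

We may suppose that $Q=1$ or $Q\ge T^\eps$. We factor $Q=Q_1Q_2$ in one of two ways:
\[
\text{(I)}\quad Q_1=Q,\ Q_2=1;\qquad\qquad\text{(II)}\quad Q_1=2Q_2\quad(\text{only if }Q\ge T^\eps).
\]
Let ${\bf a}$ be a unit vector attaining the maximum in \eqref{eq:M0}. If $Q_i=1$, let $\Q_i=\{1\}$. Otherwise, divide the primes $p\sim Q_i$ with $p\equiv3\pmod4$ into $\lceil100\log_2(2N)\rceil$ groups of nearly equal size. Each $n\le 2N$ has at most $\log_2(2N)$ prime factors. So for some group $\Q_i$, the $n$ with a prime factor in $\Q_i$ contribute at most $1/100$ to $|{\bf a}|^2$.

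Delete these $n$ from the support of ${\bf a}$, for $i=1,2$. By the triangle inequality, the new vector still satisfies
\begin{equation}\label{eq:absorb}
\M_0(\Delta,T,N)\ll\sum_{T\le t_j\le T+\Delta}w_j^{-1}\Big|\sum_na_n\lambda_j(n^2)\Big|^2 .
\end{equation}
From now on $q=q_1q_2$ with $q_i\in\Q_i$, and $\mathbb E_q$ denotes the average over such $q$. We have $Q\le q\le4Q$ and $|\Q_i|\gg Q_iT^{-\eps}$. Also $|{\bf a}|\le1$, and every $n$ in the support of ${\bf a}$ is coprime to every $q$.

Set
\[
X=\Delta T,\qquad K=T/\Delta\le\Delta,\qquad T_0=T/2\pi .
\]
Fix a real smooth $\kappa_0$ supported on $[-\frac14,\frac14]$ with $\int\kappa_0^2=1$. Fix a smooth $\psi_0\ge0$ supported on $[-\delta_0,\delta_0]$ with $\int\psi_0=1$, where $\delta_0$ is a small constant. Put
\[
\kappa(r)=K^{1/2}\kappa_0(K(r-1)),\qquad\psi(z)=X\psi_0(Xz)e(T_0^2z).
\]
Define $W(\mathsf n(x)\mathsf a(r)\overline{\mathsf n}(z))=e(x)r^2\kappa(r)\psi(z)$ for $r>0$, and $W=0$ elsewhere on $G$.

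Let $\Omega$ be the set of row vectors $(c,d)$ modulo $q^2$ with $(c,d,q)=1$, taken up to multiplication by squares of units. Then $|\Omega|=\prod_{p\mid q}2p(p+1)\asymp Q^2$. Define $\Po\in\mathcal H$ by
\[
\Po(g,\omega)=\sum_n\frac{a_n}n\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma\\\overline n\,v(\gamma)\in\omega}}W(\mathsf a(n)\gamma g).
\]

\begin{mylemma}\label{lemma:Bessel}
For every $q$ and every $\Xi$, we have $\M_0(\Delta,T,N)\ll Q^2\|\Po-\frac14E_\Xi\|^2$.
\end{mylemma}
\begin{proof}
Let $T\le t_j\le T+\Delta$. Choose $\mathsf f_j\in V_j$ with $W^+_{\mathsf f_j}(\mathsf a(r))=\kappa(r)$ and $W^-_{\mathsf f_j}(\mathsf a(r))=0$, so that $\|\mathsf f_j\|^2\asymp w_j$. On the support of $\kappa$ we have $t_j^2/r^2=T^2+O(X)$, and also $K^2\le X$. Hence \eqref{eq:generator} sends $\kappa$ to $2\pi iT_0^2\kappa$ plus a function of norm $O(X)$. It follows that the right translate of $\mathsf f_j$ by $\overline{\mathsf n}(z)$ differs from $e(T_0^2z)\mathsf f_j$ by $O(X|z|\,\|\mathsf f_j\|)$ in norm. Therefore
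\[
\int_{\mathsf n(\mr)\backslash G}W\,\overline{W^+_{\mathsf f_j}}\,dv=(1+O(\delta_0))\int\kappa(r)^2\frac{dr}r,
\]
which is $\gg1$ in absolute value if $\delta_0$ is small enough.

Regard $\mathsf f_j$ as an element of $\mathcal H$ independent of $\omega$. Its squared norm there is $\asymp Q^2w_j$, and it is orthogonal to $E_\Xi$. Summing $\Po$ over $\omega$ removes the congruence condition, so unfolding shows that $\langle\Po,\mathsf f_j\rangle$ is $\sum_na_n\lambda_j(n^2)$ times the integral above. Now apply Bessel's inequality and \eqref{eq:absorb}.
\end{proof}

To state the geometric expansion of $\|\Po\|^2$, let $\Psi(z)=\int\psi(z+z')\overline{\psi(z')}dz'$, and for $y>0$ put
\begin{equation}\label{eq:Phi}
\Phi(y)=y^{-1/2}\iint e\Big(-\frac{(r-r')^2}{yrr'}\Big)\kappa(r)\kappa(r')\Psi(yrr')\,dr\,dr'.
\end{equation}
Write $x\in\square$ if $x$ is the square of a unit modulo $q$. For $q^2\mid c$ and $(w,q)=1$, put
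\begin{equation}\label{eq:Fbeta}
F(w;c)=\sum_{\substack{d\bmod c,\ (d,c)=1\\dw\in\square}}e\Big(\frac{\overline d(w-d)^2}c\Big),\qquad
\beta(w)=\sum_{\substack{mn=\ell w\\\ell\mid(m^2,n^2)}}a_m\overline{a_n}.
\end{equation}
Note that $\beta(w)$ is real.

\begin{mylemma}\label{lemma:geometric}
We have $\|\Po\|^2=O(X)+2\re\sum_w\beta(w)D_q(w)$, where
\[
D_q(w)=\sum_{c>0,\ q^2\mid c}\frac{F(w;c)}{\sqrt{cw}}\Phi\Big(\frac cw\Big).
\]
\end{mylemma}
\begin{proof}
Unfolding one factor gives
\[
\|\Po\|^2=\sum_{m,n}\frac{a_m\overline{a_n}}{mn}\sum_\gamma\int_{\Gamma_\infty\backslash G}W(\mathsf a(m)\gamma g)\overline{W(\mathsf a(n)g)}\,dg,
\]
where $\gamma\in\Gamma_\infty\backslash\Gamma$ has bottom row $(c,d)$ with $q^2\mid c$ and $dmn\in\square$. The identity contributes $|{\bf a}|^2\int|W|^2dv\ll X$, and $\gamma=-1$ contributes nothing. The terms with $c<0$ are conjugate to those with $c>0$, via $(\gamma,m,n)\mapsto(\gamma^{-1},n,m)$.

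For $c>0$, write $\gamma=\mathsf n(\overline d/c)\mathsf w(c)\mathsf n(d/c)$ and unfold the sum over $d$ in each class modulo $c$. These terms give
\[
\sum_{m,n}\frac{a_m\overline{a_n}}{mn}\sum_{q^2\mid c}\ \sum_{\substack{d\bmod c,\ (d,c)=1\\dmn\in\square}}e\Big(\frac{\overline dm^2+dn^2}c\Big)I\Big(\frac c{mn}\Big),\qquad I(y)=\int_GW(\mathsf w(y)g)\overline{W(g)}dg.
\]
If $g$ has coordinates $(x,r,z)$, then $\mathsf w(y)g$ has coordinates $(-1/(y^2x),r',z+yrr')$ with $r'=r/(yx)$. Using $r'$ as a variable in place of $x$ gives $I(y)=y^{-1/2}e(-2/y)\Phi(y)$.

It remains to check that
\[
\sum_{\substack{d\bmod c,\ (d,c)=1\\dmn\in\square}}e\Big(\frac{\overline dm^2+dn^2-2mn}c\Big)=\sum_{\ell\mid(m^2,n^2,c)}\ell\,F\Big(\frac{mn}\ell;\frac c\ell\Big).
\]
Write $c=c_1c_2$ with $c_1\mid q^\infty$ and $(c_2,q)=1$. On the left, the factor modulo $c_1$ is $\sum_{x\in\square}e(mn\overline{c_2}(x+\overline x-2)/c_1)$, which is unchanged when $mn$ and $c_2$ are both divided by $\ell$. To the factor modulo $c_2$ we apply Selberg's identity $S(a,b;c_2)=\sum_{\ell\mid(a,b,c_2)}\ell S(ab/\ell^2,1;c_2/\ell)$.
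\end{proof}

\subsection{Finite Fourier analysis}
The next lemma refines the calculations of \cite[\S4]{Y} into an exact formula. For a primitive character $\chi$ modulo $f\geq 1$, let
\begin{equation}\label{eq:Theta}
\Theta_k(\chi)=\sum_{x\bmod f}\overline\chi(1+kx)\chi^2(x)=\frac{\tau(\overline\chi)}{\tau(\chi)}\sum_{x\bmod f}\chi^2(x)e\Big(\frac{kx}f\Big).
\end{equation}
The second equality follows on expanding $\overline\chi$ in additive characters. Put
\[
E_p(x)=1+\frac{x(1-x^2)}{\sqrt p\,(p-1)},\qquad E_p^*(x)=\Big(1-\frac x{\sqrt p}\Big)(1-x^2),
\]
and define $\eta_w$ by $\sum_b\eta_w(b)b^{-s}=\prod_{p\nmid w}E_p(p^{-s})\prod_{p\mid w}E^*_p(p^{-s})$.

\begin{mylemma}\label{lemma:Fourier}
If $q^2\mid c$ and $(w,q)=1$, then
\[
\frac{F(w;c)}{\sqrt c}=\sum_{\substack{fbk^2=c\\q\mid k,\ (b,q)=1}}\eta_w(b)\sumstar_{\chi\bmod f}\frac{\tau(\overline\chi)}{\varphi(f)\sqrt f}\chi(w)\overline\chi(b)\Theta_k(\chi).
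\]
\end{mylemma}
\begin{proof}
For coprime $c_1,c_2$ we have $F(w;c_1c_2)=F(w\overline{c_2};c_1)F(w\overline{c_1};c_2)$, with $q$ factored accordingly. The right side obeys the same rule. This follows from the corresponding rule for Gauss sums, together with $\Theta_k(\chi_1\chi_2)=\Theta_k(\chi_1)\Theta_k(\chi_2)$ and $\Theta_{uk}(\chi)=\overline\chi(u^2)\Theta_k(\chi)$ for $(u,f)=1$. So we may take $c=p^i$ with $i\geq1$, and $q\in\{1,p\}$.

If $p\mid w$, then $q=1$, and $F(w;p^i)=S(w^2,1;p^i)e(-2w/p^i)$ is $-1$ for $i=1$ and $0$ for $i\ge2$. This agrees with the right side, whose generating series in $i$ is $E_p^*(x)/(1-x^2)$.

Let $p\nmid w$, and expand $F(w;c)$ in characters of $w$. After the substitution $w=dx$, the coefficient of $\chi$ is
\[
\widehat F(\chi)=\frac1{\varphi(c)}\sum_{\substack{x,d\bmod c\\p\nmid xd,\ x\in\square}}\overline\chi(xd)e\Big(\frac{d(x-1)^2}c\Big).
\]
For trivial $\chi$, the sum over $d$ is a Ramanujan sum. If $i=1$, so that $q=1$, we get $\widehat F=1/(p-1)$. If $i\ge2$, only $x\equiv1\pmod p$ contribute, so the condition $x\in\square$ is automatic, and
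\[
\varphi(p^i)\widehat F=p^{i+\lfloor i/2\rfloor}-p^{i-1+\lceil i/2\rceil}.
\]
Thus $\widehat F/\sqrt c$ is $1$ for even $i$ and $0$ for odd $i\geq3$. These values match the terms with $f=1$, whose generating series is $E_p(x)/(1-x^2)$ if $q=1$, and $x^2/(1-x^2)$ if $q=p$.

Now let $\chi$ have conductor $f>1$. The sum over $d$ vanishes unless $c/f$ divides $(x-1)^2$, and it then equals $(c/f)\tau(\overline\chi)\chi((x-1)^2f/c)$. Hence $c=fk^2$ and $x\equiv1\pmod k$. If $k>1$ or $q=1$, the condition $x\in\square$ is automatic, and we obtain $\widehat F(\chi)=k\tau(\overline\chi)\Theta_k(\chi)/\varphi(f)$, as required.

The last case is $q=p$, $k=1$ and $i\ge2$, where we must show that $\sum_{x\in\square}\overline\chi(x)\chi^2(x-1)=0$. Replacing $x$ by $x+p^{i-1}u$ multiplies a nonzero summand by $\chi(1+p^{i-1}u(x+1)\overline{x(x-1)})$. Since $p\equiv3\pmod4$, we have $x\not\equiv-1\pmod p$, and so the sum over $u$ modulo $p$ vanishes.
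\end{proof}

To separate $w$ from $b$, write $\eta_w(b)=\sum_{h\mid w}\eta(b,h)$, where $\eta(b,h)$ is supported on square-free $h$ and
\[
\sum_b\eta(b,h)b^{-s}=\prod_{p\nmid h}E_p(p^{-s})\prod_{p\mid h}(E_p^*-E_p)(p^{-s}).
\]
Since $(E^*_p-E_p)(x)=-x^2-\frac{\sqrt p}{p-1}x(1-x^2)$, we have
\begin{equation}\label{eq:eta}
\sum_b|\eta(b,h)|b^{-\sigma}\ll h^{-2\sigma+\eps}\qquad(0\le\sigma\le\tfrac12).
\end{equation}
We also record the value
\begin{equation}\label{eq:Lambda}
\Lambda_q(w):=\sum_{(b,q)=1}\frac{\eta_w(b)}{\sqrt b}=\prod_{p\nmid qw}\Big(1+\frac1{p^2}\Big)\prod_{p\mid w}\Big(1-\frac1p\Big)^2 .
\end{equation}

\subsection{Archimedean Fourier/Mellin analysis}
Let $\widetilde\Phi(s)=\int_0^\infty\Phi(y)y^{s-1}dy$, and write $s=\sigma+it$.

\begin{mylemma}\label{lemma:Phi}
The function $\Phi$ is supported on $y\le1/X$. Its Mellin transform is holomorphic for $\sigma>0$, and for fixed $0<\sigma<1$,
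\[
\widetilde\Phi(s)\ll XT^{-2\sigma}(1+|t|)^{\sigma-1/2}(1+|t|/K)^{-A}.
\]
\end{mylemma}
\begin{proof}
We have $\Psi(z)=Xe(T_0^2z)\Psi_0(Xz)$ for a fixed smooth $\Psi_0$ supported on $[-2\delta_0,2\delta_0]$. In \eqref{eq:Phi}, use the variables $\rho=rr'$ and $x=(r-r')/\sqrt{rr'}$, and integrate over $\rho$. Since $\rho-1\ll1/K$ and $T_0^2y\ll K$, the factor $e(T_0^2y(\rho-1))$ does not oscillate. This gives
\[
\Phi(y)=Xe(T_0^2y)\,y^{-1/2}\int e(-x^2/y)B(Kx,Xy)dx,
\]
where $B$ has bounded support and bounded derivatives. By Parseval's formula in the first variable, $\Phi(y)=Xe(T_0^2y)V(Xy)$ with
\[
V(u)=\frac{e(-1/8)}{\sqrt2}\int\widehat B(\xi,u)e\Big(\frac{uK^2\xi^2}{4X}\Big)d\xi .
\]
As $K^2\le X$, the function $V$ has bounded derivatives, and it is supported on $[-1,1]$.

Now $\widetilde\Phi(s)=X^{1-s}\int_0^\infty e(Ku/4\pi^2)V(u)u^{s-1}du$. Split the integral smoothly into ranges $u\asymp U\le1$. Integration by parts bounds each piece by $U^\sigma(1+KU+|t|)^{-A}$, unless $|t|\asymp KU$. In that case the second derivative test gives $U^\sigma(1+|t|)^{-1/2}$. Sum over $U$ and use $XK=T^2$.
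\end{proof}

Let $\mathcal Z(s,\chi)=\sum_{k\ge1}\Theta_k(\chi)k^{-2s}$. For $f=1$ this is $\zeta(2s)$. For $f>1$ it is entire, since $\Theta_k(\chi)$ is periodic in $k$ with mean zero. By \eqref{eq:Theta} and Hurwitz's formula,
\[
\mathcal Z(s,\chi)=\frac{\tau(\overline\chi)}{\tau(\chi)}f^{1-2s}\gamma(2s)L(1-2s,\chi^2),
\]
where $\chi^2$ is regarded as a character modulo $f$. The convexity bound gives
\begin{equation}\label{eq:Z}
\mathcal Z(s,\chi)\ll f^{1-\sigma+\eps}(1+|t|)^{1/2-\sigma+\eps}\qquad(0<\sigma<\tfrac12\text{ fixed}).
\end{equation}

For $\nu\mid q$, let $\chi_\nu$ be the Jacobi symbol modulo $\nu$. Put $C_\nu=1+4N^2/(\nu Q^2X)$ and $\mathcal I=\widetilde\Phi(1/2)$.

\begin{mylemma}\label{lemma:Mellin}
For $w\le4N^2$ coprime to $q$, we have $D_q(w)=\sum_{\nu\mid q}(M_{q,\nu}(w)+D_{q,\nu}(w))$, where
\[
M_{q,\nu}(w)=\frac{\mathcal I\,\tau(\chi_\nu)}{2q\nu}\sum_{(b,q)=1}\frac{\eta_w(b)\chi_\nu(bw)}{\sqrt b}
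\]
and
\begin{multline*}
D_{q,\nu}(w)=\sum_{h\mid w}\sum_{(b,q)=1}\eta(b,h)\chi_\nu(bw)\sum_{f\le C_\nu}\ \sumstar_{\chi\bmod f}\frac{\epsilon_\nu(\chi)\overline\chi(bq^2)\chi(w)}{\varphi(f)\sqrt w}\\
\times\int_{(\sigma)}\widetilde\Phi(s)\mathcal Z(s,\chi)\Big(\frac w{\nu fbq^2}\Big)^s\frac{ds}{2\pi i}.
\end{multline*}
Here $|\epsilon_\nu(\chi)|\le1$, and $\sigma\in(0,\frac12)$ may be chosen separately for each $f$ and $h$.
\end{mylemma}
\begin{proof}
Insert Lemma \ref{lemma:Fourier} into $D_q(w)$. Suppose that $p$ divides both $q$ and the conductor of a character that occurs. Since $p\mid k$, \eqref{eq:Theta} shows that the $p$-part of $\Theta_k$ vanishes, unless the $p$-part of the character is the Legendre symbol, when it equals $p-1$. So the character has the form $\chi_\nu\chi$, where $\nu\mid q$ and $\chi$ has conductor $f$ coprime to $q$. Moreover $\Theta_{qk}(\chi_\nu\chi)=\varphi(\nu)\overline\chi(q^2)\Theta_k(\chi)$. The factor $\overline\chi(q^2)$ enforces $(f,q)=1$, and we take $\epsilon_\nu(\chi)=\tau(\chi_\nu\overline\chi)/\sqrt{\nu f}$ when $(f,\nu)=1$.

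The sum over $k$ is now $\sum_k\Theta_k(\chi)\Phi(\nu fbq^2k^2/w)$, which is empty for $f>C_\nu$. Apply Mellin inversion on $\re s=3/4$ and move to $\re s=\sigma$. A pole is crossed only when $f=1$, and its residue gives $M_{q,\nu}(w)$.
\end{proof}

\section{Properties of the constant term}
In this section we choose $\Xi$ so as to cancel $M_{q,1}(w)=\mathcal I\Lambda_q(w)/2q$.

\subsection{The archimedean factor}
Let $J(v(g))=\int W(\mathsf w(1)\mathsf n(x)g)dx$. If $v(g)=(v_1,v_2)$, the coordinates of $\mathsf w(1)\mathsf n(x)g$ have the form $(-v_2r,r,z)$, with $r=zv_2-v_1$ and $|dz/dx|=r^2$. Hence
\begin{equation}\label{eq:J}
J(v)=e(v_1v_2)J^\circ(v),\qquad J^\circ(v)=\int\kappa(zv_2-v_1)\psi(z)e(-zv_2^2)dz .
\end{equation}
For real $y\ne0$, put $J_y(v)=|y|^{-1}J(v/y)$, so that $\|J_y\|=\|J\|$. Let $\varrho=T^\eps/\Delta$.

\begin{mylemma}\label{lemma:J}
The function $J$ is Schwartz, vanishes near $0$, and has integral zero. We have
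\[
\|J\|^2=2\re\mathcal I\ll\Delta,\qquad\im\mathcal I\ll T^{-A}.
\]
If $|y/y'-1|>\varrho$, then $\langle J_y,J_{y'}\rangle\ll T^{-A}(|y/y'|+|y'/y|)^{-A}$.
\end{mylemma}
\begin{proof}
The support of $J$ lies in $|v_1+1|\le\frac1{4K}+\delta_0|v_2|/X$. Rescale $z$ by $1/X$ in \eqref{eq:J}. The frequency in $z$ is then $(T_0^2-v_2^2)/X$, while each derivative of the amplitude costs $O(1+|v_2|/\Delta^2)$. For $|v_2|\ge T$, each integration by parts therefore saves $\gg|v_2|/\Delta\ge|v_2|^\delta$. So $J$ and its derivatives are $O(|v|^{-A})$ there.

For $|v_2|\le2T$, we have $|v_1+1|\le\frac12$ and $\partial_{v_2}^iJ^\circ\ll K^{1/2}\Delta^{-i}$. With $\rho=y/y'$,
\[
\langle J_y,J_{y'}\rangle=|\rho|\int e((1-\rho^2)v_1v_2)J^\circ(v)\overline{J^\circ(\rho v)}\,dv .
\]
Support and decay give the last assertion unless $\rho$ is positive and $\rho\asymp1$, and then we integrate by parts in $v_2$. Integrating \eqref{eq:J} first over $v_1$ gives $\int J=\widehat\psi(0)\int\widehat\kappa=\widehat\psi(0)\kappa(0)=0$.

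By Plancherel's theorem in $v_1$, followed by the substitution $u=v_2^2-\xi v_2$,
\[
\|J\|^2=\iint|\widehat\kappa(\xi)\widehat\psi(v_2^2-\xi v_2)|^2dv_2\,d\xi=\iint_{u+\xi^2/4>0}\frac{|\widehat\kappa(\xi)\widehat\psi(u)|^2}{\sqrt{u+\xi^2/4}}\,du\,d\xi .
\]
To compute $\mathcal I$, substitute $z=yrr'$ in $\widetilde\Phi(s)$ for $s>1/2$, where the triple integral converges absolutely. The resulting integral over $r,r'$ is $O(z^{1/2})$ as $z\to0$, so we may let $s\to1/2$. This gives
\begin{align*}
\mathcal I&=\int_0^\infty\frac{\Psi(z)}z\iint e\Big(-\frac{(r-r')^2}z\Big)\kappa(r)\kappa(r')\,dr\,dr'\,dz\\
&=e(-\tfrac18)\int|\widehat\kappa(\xi)|^2\int_0^\infty\Psi(z)e\Big(\frac{z\xi^2}4\Big)\frac{dz}{\sqrt{2z}}\,d\xi .
\end{align*}
Now $\Psi(z)=\int|\widehat\psi(u)|^2e(uz)du$, and $\int_0^\infty z^{-1/2}e(\pm\lambda z)dz=e(\pm\frac18)(2\lambda)^{-1/2}$ for $\lambda>0$. Therefore
\[
2\mathcal I=\|J\|^2-i\iint_{u+\xi^2/4<0}\frac{|\widehat\kappa(\xi)\widehat\psi(u)|^2}{|u+\xi^2/4|^{1/2}}\,du\,d\xi .
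\]
Finally, $\widehat\psi(u)=\widehat{\psi_0}((u-T_0^2)/X)$ and $T_0^2/X\gg T^\delta$. So the last integral is negligible, and $\|J\|^2\ll X/T=\Delta$.
\end{proof}

\subsection{The arithmetical factor}
For nonzero rational $y$, let
\[
\alpha(y)=\sum_{c/n=y}a_n\frac{S(n^2,0;|c|)}{|c|}.
\]
This is even in $y$ and independent of $q$. We write $(y,q)$ for the greatest common divisor of $q$ and the numerator of $y$.

\begin{mylemma}\label{lemma:constant}
We have
\begin{equation}\label{eq:P0}
\Po_0(v,\omega)=\sum_{\nu\mid q}\sum_{(y,q)=1}\alpha(y)\theta_{\nu,y}(\omega)J_{\nu y}(v),
\end{equation}
where the functions $\theta_{\nu,y}\in\ell^2(\Omega)$ are invariant under $\mathsf n(1)$. They are orthogonal for distinct $\nu$, and
\[
\|\theta_{\nu,y}\|^2=\frac{\varphi(\nu)}{q^2},\qquad|\langle\theta_{\nu,y},\theta_{\nu,y'}\rangle|\le\frac{(y-y',q)}{q^2}\quad(y\ne y').
\]
\end{mylemma}
\begin{proof}
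The terms of $\Po$ with $c=0$ have no constant term. For $c\neq0$, use the Bruhat decomposition and $\mathsf a(n)\mathsf w(c)=\mathsf w(1)\mathsf a(c/n)$. This gives
\[
\Po_0(v,\omega)=\sum_n\sum_{c\ne0}\frac{a_n}{|c|}J_{c/n}(v)\cdot\frac1{q^2}\sum_{\substack{d\bmod q^2c,\ (d,c)=1\\\overline n(c,d)\in\omega}}e\Big(\frac{\overline dn^2}c\Big).
\]
Write $c=\nu c'$ with $\nu\mid q^\infty$ and $(c',q)=1$, and let $y=c'/n$. The normalized sum over $d$ is $S(n^2,0;|c'|)$ times a local factor at each $p\mid q$, as follows.
\begin{itemize}
\item If $p\nmid\nu$, the factor is $p^{-2}$ on the $p^2$ classes of the vectors $(\nu y,x)$, $x\bmod p^2$, and is zero elsewhere.
\item If $p\,\|\,\nu$, the classes of $(\nu y,x)$ with $p\nmid x$ correspond bijectively to $x\bmod p$. The factor is $e(\overline{x(\nu y/p)}/p)$ on these $p-1$ classes, and is zero elsewhere.
\item If $p^2\mid\nu$, the class of $\overline n(c,d)$ depends only on $d\bmod p$, so the factor vanishes.
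\end{itemize}
Let $\theta_{\nu,y}$ be $\nu^{-1}$ times the product of these factors. The orthogonality and the norms are immediate. In $\langle\theta_{\nu,y},\theta_{\nu,y'}\rangle$, the sum at a prime $p\mid\nu$ is empty unless $u=y'/y$ is a square modulo $p$. It is then the Ramanujan sum $S(1-\overline u^2,0;p)$. This equals $-1$ unless $u\equiv1\pmod p$, because $-1$ is not a square.
\end{proof}

\begin{mylemma}\label{lemma:alpha}
We have
\begin{equation}\label{eq:alphadiag}
\sum_{y>0,\ (y,q)=1}|\alpha(y)|^2=\sum_w\beta(w)\Lambda_q(w),
\end{equation}
and the terms with $y>T^{90}$ contribute $O(T^{-50})$. Moreover,
\begin{equation}\label{eq:alphaoff}
\sum_{\substack{0<y,y'\le2T^{100}\\0<|y/y'-1|\le\varrho}}|\alpha(y)\alpha(y')|\ll T^\eps N\Delta^{-1/2}.
\end{equation}
\end{mylemma}
\begin{proof}
The coefficient of $a_m\overline{a_n}$ on the left of \eqref{eq:alphadiag} is an Euler product over $p\nmid q$. Put $U_i(z)=z^{-i}+\dots+z^i$. If $p^i\,\|\,m$, then
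\[
\sum_{k\ge0}S(m^2,0;p^k)p^{-k}z^{k-i}=U_i(z)(1-z/p).
\]
So if also $p^{i'}\|\,n$, the Euler factor is the mean of $U_iU_{i'}|1-z/p|^2$ over $|z|=1$. We have $U_iU_{i'}=\sum_{0\le l\le2\min(i,i')}U_{i+i'-l}$. The mean of $U_k|1-z/p|^2$ is $1+p^{-2}$ for $k=0$, and $(1-1/p)^2$ for $k\ge1$. By \eqref{eq:Lambda}, the Euler product is $\sum_{\ell\mid(m^2,n^2)}\Lambda_q(mn/\ell)$, which proves \eqref{eq:alphadiag}.

For $y=k/l>0$ in lowest terms, the bound $|S(n^2,0;c)|\le(n^2,c)$ gives $|\alpha(k/l)|\le k^{-1}\sum_m(k,m)|a_{ml}|$. Cauchy's inequality with the weights $(k,m)$ then yields
\begin{equation}\label{eq:alphabox}
\sum_{k\sim U,\ l\sim V}|\alpha(k/l)|^2\ll(NU)^\eps\frac N{UV}.
\end{equation}
This proves the claim about large $y$.

For \eqref{eq:alphaoff}, let $y=k/l$ and $y'=k'/l'$ lie in dyadic boxes $(U,V)$ and $(U',V')$, say with $UV\le U'V'$. We may assume $U/V\asymp U'/V'$, so that $V'\gg V$. Given $y$, the nonzero integer $kl'-k'l$ takes $O(\varrho UV')$ values, each $O(V'/V)$ times. Hence there are $O(\varrho U'V')$ choices for $y'$. Given $y'$, the spacing of fractions leaves $O(1+\varrho UV)$ choices for $y$. By Schur's test and \eqref{eq:alphabox}, the two boxes contribute
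\[
\ll T^\eps\big(\varrho U'V'(1+\varrho UV)\big)^{1/2}\frac N{(UVU'V')^{1/2}}\ll T^\eps N\varrho^{1/2}.\qedhere
\]
\end{proof}

\begin{mycoro}\label{coro:cancel}
Let $\Xi$ be the part of \eqref{eq:P0} with $|y|\le T^{100}$. Then
\[
\mathbb E_q\|\Po-\tfrac14E_\Xi\|^2\le\mathbb E_q\Big(\|\Po\|^2-2\re\sum_w\beta(w)M_{q,1}(w)\Big)+O\Big(\frac{T^\eps N\Delta^{1/2}}{Q^2}\Big).
\]
\end{mycoro}
\begin{proof}
Since $\int J=0$, Proposition \ref{prop:Eis} gives
\[
\|\Po-\tfrac14E_\Xi\|^2\le\|\Po\|^2-\tfrac12\re\langle\Po_0,\Xi\rangle+\tfrac14\|\Xi\|^2 .
\]
Expand the last two terms by Lemma \ref{lemma:constant}. Since $\sum_{\nu\mid q}\varphi(\nu)=q$ and $y$ takes both signs, the terms with $y=y'$ contribute
\[
-\frac14\|J\|^2\cdot\frac2q\sum_w\beta(w)\Lambda_q(w)+O(T^{-40})=-2\re\sum_w\beta(w)M_{q,1}(w)+O(T^{-40}),
\]
by \eqref{eq:alphadiag} and Lemma \ref{lemma:J}. The terms with $|y/y'-1|>\varrho$ are negligible in total. In the remaining terms, $|\langle J_{\nu y},J_{\nu y'}\rangle|\ll\Delta$. Also $\mathbb E_q(y-y',q)\ll T^\eps$, because the numerator of $y-y'$ has $O(\log T)$ prime factors. Now apply \eqref{eq:alphaoff}.
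\end{proof}

\section{Completing the proof of Proposition \ref{prop:Q}}
Lemmas \ref{lemma:Bessel}, \ref{lemma:geometric} and \ref{lemma:Mellin}, with Corollary \ref{coro:cancel}, give
\begin{multline}\label{eq:assembled}
\M_0(\Delta,T,N)\ll Q^2X+T^\eps N\Delta^{1/2}\\
+Q^2\Big|\re\,\mathbb E_q\sum_w\beta(w)\Big(\sum_{\nu\mid q}D_{q,\nu}(w)+\sum_{1<\nu\mid q}M_{q,\nu}(w)\Big)\Big|.
\end{multline}
We omit factors $T^\eps$ while estimating the last term.

Open $\beta(w)$ and fix $\ell$, so that $w=mn/\ell\asymp N_\ell^2$. In $D_{q,\nu}$, restrict to $f\sim C\le C_\nu$ and $h\sim H$. The range $|t|>KT^\eps$ is negligible. By Lemma \ref{lemma:Phi}, \eqref{eq:Z} and \eqref{eq:eta},
\[
\frac{|\widetilde\Phi(s)\mathcal Z(s,\chi)|}{\varphi(f)N_\ell}\sum_b|\eta(b,h)|\Big(\frac{N_\ell^2}{\nu fbQ^2}\Big)^\sigma\ll\frac X{N_\ell}\Big(\frac{N_\ell}{TQCH\sqrt\nu}\Big)^{2\sigma}.
\]
With the better of $\sigma=\eps$ and $\sigma=\frac12-\eps$, this is bounded by
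\begin{equation}\label{eq:weight}
X\min\Big(\frac1{N_\ell},\frac1{TQCH\sqrt\nu}\Big).
\end{equation}
What remains is a sum of the form treated in Lemma \ref{lemma:LS}, once the bounded real factor $\chi_\nu(n)(n/N)^\sigma$ is absorbed into $a_n$. Call this sum $\mathfrak m(\ell)\mathcal S$, and put $R=HC^2K$. The sum of $\mathfrak m(\ell)$ over $\ell$ is $O(T^\eps)$. Taking $D_1=D_2=1$ in Lemma \ref{lemma:LS} gives, for each $q$,
\begin{equation}\label{eq:S1}
\mathcal S\ll R+N_\ell .
\end{equation}

\emph{The terms $D_{q,1}$.} Here we bring the average over $q$ inside the absolute value. For each $b$, it is the product over $i=1,2$ of
\[
\frac1{|\Q_i|}\sum_{q_i\in\Q_i,\ (q_i,b)=1}\overline\chi(q_i^2)(q_i/Q_i)^{-2s}.
\]
This has absolute value $|\Q_i|^{-1/2}|D_i(\chi,t)|$ for a polynomial $D_i$ as in Lemma \ref{lemma:LS}, with $Y_i=4Q_i^2$. Taking the worst $b$ for each $h$, we obtain, in addition to \eqref{eq:S1},
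\begin{equation}\label{eq:S2}
\mathcal S\ll Q^{-1/2}(R+Q_1^2N_\ell)^{1/2}(R+Q_2^2N_\ell)^{1/2}.
\end{equation}
Use \eqref{eq:S1} if $R\le Q_1N_\ell$, and \eqref{eq:S2} otherwise. Since $Q_1\le Q\le Q_1^2$, both cases give
\[
\mathcal S\ll N_\ell+RQ^{-1/2}+(Q_1RN_\ell)^{1/2}.
\]
Multiply by $Q^2$ and by \eqref{eq:weight}, using the first entry of the minimum for $N_\ell$ and the second for the other two terms. The contribution to \eqref{eq:assembled} is
\[
\ll Q^2X\Big(1+\frac{C_1K}{TQ^{3/2}}+\frac{(Q_1KN)^{1/2}}{TQ}\Big)\ll Q^2X+\frac{N^2}{\Delta Q^{3/2}}+Q(Q_1XN)^{1/2}.
\]
The last term is at most $Q^2X+Q_1N$.

\emph{The terms $D_{q,\nu}$ with $\nu>1$.} Now $\nu\gg Q^{1/2}$, and no averaging is needed. By \eqref{eq:weight} and \eqref{eq:S1}, the contribution is
\[
\ll Q^2X\Big(1+\frac{C_\nu K}{TQ\sqrt\nu}\Big)\ll Q^2X+\frac{N^2}{\Delta Q\nu^{3/2}}\ll Q^2X+\frac{N^2}{\Delta Q^{3/2}}.
\]

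\emph{The terms $M_{q,\nu}$ with $\nu>1$.} If $\nu$ is prime, then $\tau(\chi_\nu)=i\sqrt\nu$. Since $\beta$ is real and $\im\mathcal I$ is negligible, these terms have negligible real part. There remains $\nu=q_1q_2$ in case (II). The $\chi_q$ are distinct primitive characters of conductor at most $4Q$. We use $\mathcal I\ll\Delta$, \eqref{eq:eta} with $\sigma=\frac12$, and Lemma \ref{lemma:LS} at $t=0$. The contribution is
\[
\ll Q^2\cdot\frac\Delta{Q^{3/2}}\cdot\frac{Q^2+N}Q\ll Q^2X+\frac{\Delta N}{Q^{1/2}}.
\]

Choosing the better of (I) and (II), we conclude that
\[
\M_0(\Delta,T,N)\ll T^\eps\Big(Q^2X+\frac{N^2}{\Delta Q^{3/2}}+N\Delta^{1/2}+N\min\big(Q,\,Q^{1/2}+\Delta Q^{-1/2}\big)\Big).
\]
Since $\min(Q,\Delta Q^{-1/2})\le\Delta^{1/2}Q^{1/4}$, Proposition \ref{prop:Q} follows. \qed

\begin{proof}[Proof of \eqref{eq:main1} for $N\le T^5$]
For $N\le T$ this is \eqref{eq:Young}. By subdividing the window, Proposition \ref{prop:Q} extends to $T^{1/2}\le\Delta\le T$. For $T\le N\le T^{3/2}$, enlarge $\Delta$ to $\max(\Delta,NT^{-1/2})$ and take $Q=1$. For $T^{3/2}\le N\le T^5$, enlarge $\Delta$ to $T$ and take $Q=(N^2/T^3)^{2/7}\le T^2$. The first three terms in Proposition \ref{prop:Q} then equal $T^{2/7}N^{8/7}$, and the fourth is no larger.
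\end{proof}

\section{Long sums}\label{section:dual}
\subsection{The functional equation}
In this section, $\preccurlyeq$ means $\ll$ up to an arbitrarily small power of $T$ and of the lengths involved. Let $\F$ be any set of indices $j$ with $T\le t_j\le T+\Delta$, and put $Y=\Delta T^3$. For ${\bf x}=(x_j)_{j\in\F}$, define
\begin{gather*}
b(N)=\max_{|{\bf x}|=1}\sum_{n\le N}\frac1{\sqrt n}\Big|\sum_jx_j\lambda_j(n^2)\Big|^2,\qquad
S(N)=\max_{|{\bf x}|=1}\sum_{n\sim N}\Big|\sum_jx_j\lambda_{\sym^2u_j}(n)\Big|^2,\\
R(N)=\max_{|{\bf x}|=1}\sum_{|{\bf n}|\sim N}\Big|\sum_jx_jA_j({\bf n})\Big|^2 .
\end{gather*}
These are subadditive in $\F$, and $S(N)\le R(N)$. When $\F$ is the whole window, duality gives
\begin{equation}\label{eq:duality}
\M_0(\Delta,T,N)\preccurlyeq N^{1/2}b(2N),\qquad b(N)\preccurlyeq\max_{1\le D\le N}D^{-1/2}\M_0(\Delta,T,D).
\end{equation}

\begin{mylemma}\label{lemma:compare}
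We have $R(N)\preccurlyeq N^{1/2}b(2N)$ and $b(N)\preccurlyeq\max_{1\le D\le N}D^{-1/2}S(D)$.
\end{mylemma}
\begin{proof}
At each prime, $A_j({\bf n})$ is an irreducible character of $SL_3$ evaluated on $SO_3$, and the characters of $SO_3$ give the values $\lambda_j(p^{2i})$. Hence $A_j({\bf n})=\sum_dm({\bf n},d)\lambda_j(d^2)$, where $d$ divides $|{\bf n}|$ and the multiplicities $m({\bf n},d)\ge0$ do not depend on $j$. By the dimension formula, their sum is $O(|{\bf n}|^\eps)$.

If $p$ divides $|{\bf n}|$ exactly once, then $p\mid d$. So $|{\bf n}|/d$ is a divisor of $d$ times a square-full number, and each $d$ arises from $\preccurlyeq(N/d)^{1/2}$ indices with $|{\bf n}|\sim N$. Cauchy's inequality gives the first bound. The second follows in the same way from $\lambda_j(n^2)=\sum_{k^2\mid n}\mu(k)\lambda_{\sym^2u_j}(n/k^2)$.
\end{proof}

\begin{mylemma}\label{lemma:reflect}
For $Z\ge1$, we have $R(Z)\preccurlyeq Z+Z^{1/2}\,b\big((ZT)^\eps Y^2/Z\big)$.
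\end{mylemma}
\begin{proof}
Majorize the condition $|{\bf n}|\sim Z$ by $\phi(|{\bf n}|/Z)$, with $\phi\in C_c^\infty(0,\infty)$ fixed and nonnegative. Opening the square gives
\[
\sum_{j,k}x_j\overline{x_k}\int_{(2)}\widetilde\phi(s)Z^sL_{jk}(s)\frac{ds}{2\pi i}.
\]
Move to $\re s=-1$. The poles contribute $\preccurlyeq Z$. Apply \eqref{eq:FE} and expand $L_{jk}(1-s)$. The gamma factor is holomorphic for $\sigma<1$, and it is $O(Y^{1-2\sigma}(1+|s|)^{O(1)})$ for fixed $\sigma\le\frac12$. Moving far to the left, we may therefore discard the terms with $|{\bf n}|>(ZT)^\eps Y^2/Z$. For the other terms, move to $\sigma=\frac12$.

On this line, Stirling's formula gives $g_s^{(i)}(x)\ll(1+|s|)^{O(1)}(1+|x|)^{-i}$ for $i\le2$. By a dyadic partition of unity and Fourier inversion, on $|x|\le4T$ we can write $g_s(x)=\int\check g(u)e(ux)du$, with $\int|\check g|\ll(1+|s|)^{O(1)}\log T$. This separates $j$ from $k$ in $g_s(t_j\pm t_k)$. Absorb the resulting unimodular factors into $x_j$ and $x_k$. Cauchy's inequality and Lemma \ref{lemma:compare} complete the proof.
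\end{proof}

\subsection{Lengthening the sum}
Fix a large integer $k$, and let $P=T^{1/(4k)}$. Choose $800k$ disjoint sets $\mathcal A_i$ of primes $p\sim P$, each of the same size $\Pi\asymp_kP/\log P$. Call $j$ \emph{regular} if
\[
\sum_{p\sim P}\lambda_j(p^2)^2\ge\Pi/100,
\]
and \emph{exceptional} otherwise.

\begin{mylemma}\label{lemma:lengthen}
Suppose that $1\le Z_0\le T^5$ and that $R(Z)\preccurlyeq Z$ for all $Z\ge Z_0$. Then
\[
S(D)\preccurlyeq D+D^{1/3}Z_0^{2/3}.
\]
If every $j\in\F$ is regular, then $S(D)\preccurlyeq D+P(DZ_0)^{1/2}$.
\end{mylemma}
\begin{proof}
We may assume $D<Z_0$. By duality, $S(D)=\sum_j|\sum_{n\sim D}a_nA_j(1,1,n)|^2$ for some unit vector ${\bf a}$. Recall that $A_j({\bf n})$ does not depend on $n_0$. Averaging over $n_0\sim U=\lceil(Z_0/D)^{1/3}\rceil$ expresses the inner sum as a linear form in the $A_j({\bf n})$ with $|{\bf n}|\asymp DU^3\geq Z_0$. Its coefficients have squared norm $1/U$. So $S(D)\preccurlyeq DU^2$, which is the first claim.

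For the second, let $l\ll_k1$ be the least integer with $DP^{2l}\ge Z_0$. Multiply the inner sum by $(\sum_{p\sim P}\lambda_j(p^2)^2)^l\gg\Pi^l$. By the Hecke relations for $GL_3$ (Pieri's rule), $\lambda_j(p^2)A_j({\bf n})$ is a sum of at most three terms $A_j({\bf n}')$ with $|{\bf n}'|=p|{\bf n}|$. The product is therefore a linear form in the $A_j({\bf n})$ with $|{\bf n}|=np_1^2\cdots p_l^2\asymp DP^{2l}$. Each integer has $O_k(1)$ such representations, so the coefficients have squared norm $O_k(P^l)$. Thus $\Pi^{2l}S(D)\preccurlyeq P^l\cdot DP^{2l}$, and $S(D)\preccurlyeq DP^l\le P(DZ_0)^{1/2}$.
\end{proof}

We count the exceptional forms by amplification, in the manner of \cite{DK}.

\begin{mylemma}\label{lemma:exceptional}
If every $j\in\F$ is exceptional, then $b(N)\preccurlyeq N^{1/2}+T^{57/32}$.
\end{mylemma}
\begin{proof}
We have $\lambda_j(p^4)=\lambda_j(p^2)^2-\lambda_j(p^2)-1$. By Cauchy's inequality, an exceptional $j$ satisfies $\sum_{p\in\mathcal A_i}\lambda_j(p^4)\le-\Pi/2$ for every $i$.

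The product of all $800k$ of these sums is a Dirichlet polynomial for $\sym^4u_j$ of length $\asymp T^{200}$. By \eqref{eq:TZ}, only $O(T^\eps)$ distinct lifts $\sym^4u_j$ occur, and hence only $O(T^\eps)$ distinct values of $t_j$. By subadditivity, we may assume that $\Delta=1$ and $Y=T^3$.

The product of the first $k$ sums is a linear form in $\lambda_j(n^2)$ with $\Pi^k$ terms and $n\asymp T^{1/2}$. So \eqref{eq:Young} gives $|\F|\Pi^{2k}\preccurlyeq T\Pi^k$, that is,
\[
|\F|\preccurlyeq T^{3/4}.
\]

The bound for $L_{jj}(1+\eps)$ gives $S(D)\preccurlyeq|\F|D$ and $b(D)\preccurlyeq|\F|D^{1/2}$. Use the former for $D\le Y$. For $D>Y$, insert the latter into Lemma \ref{lemma:reflect}. With Lemma \ref{lemma:compare}, this gives
\begin{equation}\label{eq:crude}
b(N)\preccurlyeq N^{1/2}+|\F|Y^{1/2}\preccurlyeq N^{1/2}+T^{5/2}.
\end{equation}

We improve this by squaring. Let ${\bf a}$ be a unit vector supported on $n\sim D$. The Hecke relations give $|\sum_na_n\lambda_j(n^2)|^2=\sum_{w\le4D^2}\beta(w)\lambda_j(w^2)$, with $\beta$ as in \eqref{eq:Fbeta}. Extracting $h=(m,n)$, we have
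\[
|\beta(w)|\le\sum_{m'n'l=w}\ \sum_{h:\,l\mid h^2}|a_{hm'}a_{hn'}|,
\]
so $\sum_w|\beta(w)|^2\preccurlyeq1$ by Cauchy's inequality. Another application of Cauchy's inequality, now in $j$, and \eqref{eq:crude} give
\[
\sum_{j\in\F}\Big|\sum_na_n\lambda_j(n^2)\Big|^2\preccurlyeq\big(|\F|\,D\,b(4D^2)\big)^{1/2}\preccurlyeq T^{3/8}(D+T^{5/4}D^{1/2}).
\]
Therefore
\begin{equation}\label{eq:squared}
b(D)\preccurlyeq T^{3/8}D^{1/2}+T^{13/8}.
\end{equation}

By \eqref{eq:squared} and Lemma \ref{lemma:reflect}, we have $R(Z)\preccurlyeq Z$ for $Z\ge T^{27/8}$. Lemma \ref{lemma:lengthen} then gives $D^{-1/2}S(D)\preccurlyeq D^{1/2}+T^{9/4}D^{-1/6}$, which we use for $D\ge T^{45/16}$. For smaller $D$, we use $D^{-1/2}S(D)\preccurlyeq b(2D)$ and \eqref{eq:squared}. In both cases $D^{-1/2}S(D)\preccurlyeq D^{1/2}+T^{57/32}$, and Lemma \ref{lemma:compare} finishes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and its corollaries}
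Put
\[
N_0=\Delta^{7/8}T^{19/8},\qquad N_1=\Delta^{9/8}T^{29/8},
\]
so that $N_0N_1=Y^2$ and $N_0\le N_1\le T^{19/4}$. We have already proved \eqref{eq:main1} for $N\le T^5$. Together with \eqref{eq:duality}, it shows that for any $\F$,
\[
b(T^\eps N_0)\preccurlyeq\Delta T+(TN_0)^{1/2}+T^{2/7}N_0^{9/14}\ll N_1^{1/2}.
\]
Lemma \ref{lemma:reflect} now gives $R(Z)\preccurlyeq Z$ for $Z\ge N_1$. For the regular forms, Lemmas \ref{lemma:lengthen} and \ref{lemma:compare} yield $b(N)\preccurlyeq N^{1/2}+PN_1^{1/2}$. The exceptional forms satisfy the same bound by Lemma \ref{lemma:exceptional}, since $T^{57/32}\le N_1^{1/2}$. As $k$ is arbitrarily large, the whole window satisfies
\begin{equation}\label{eq:final}
b(N)\preccurlyeq N^{1/2}+N_1^{1/2}.
\end{equation}
By \eqref{eq:duality}, this proves \eqref{eq:main2}, which in turn implies \eqref{eq:main1} for $N\ge T^5$. The assertion about $\M$ follows from \eqref{eq:Eis}. This proves Theorem \ref{thm:main}.

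For Corollary \ref{coro:sharp}, use \eqref{eq:main1} when $N\le N_0$ and \eqref{eq:main2} when $N\ge N_0$, noting that
\[
T^{2/7}N_0^{1/7}=(N_1/N_0)^{1/2}=\Delta^{1/8}T^{5/8}.
\]
This quantity is at most $\Delta$ exactly when $\Delta\ge T^{5/7}$.

Finally, Lemma \ref{lemma:compare} gives $\M_0^{(2)}(\Delta,T,N)\preccurlyeq N^{1/2}b(4N)$. Corollary \ref{coro:sym2} follows from \eqref{eq:final}, and from \eqref{eq:duality} combined with \eqref{eq:main1}. \qed

\end{document}
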